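\documentclass[reprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Removing the systematic error of internal electric fields from diamond magnetometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged dopants expose nitrogen-vacancy (NV) centers to random internal electric fields (RIEFs), which skew the resonances of an ensemble and bias the magnetic field inferred from them. The best existing correction assumes a form for the RIEF distribution and gains about one order of magnitude. Here we prove that the bias can be removed altogether, without knowing the distribution. For Lorentzian magnetic and microwave broadening, RIEFs move the complex poles of the spectrum along hyperbolas that are fixed by the magnetic field. One ordinary magnetic resonance spectrum therefore determines the field. A fit that leaves the RIEF distribution free has zero systematic error at any microwave broadening, and its error vanishes as a power of the measurement noise. This is exact for axial fields, and for vector fields in the standard second-order Hamiltonian. In the full spin-1 Hamiltonian, the remaining relative error is of the order of a parameter that is typically $2\times10^{-8}$ at 8~mT. For orientation-resolved spectra we also derive a closed-form vector estimator that cancels the leading Stark shift for every distribution, at a cost in noise of a factor of about five.
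\end{abstract}

\maketitle

\section{Introduction}

Ensembles of nitrogen-vacancy (NV) centers in diamond measure all three components of a magnetic field against a known spin Hamiltonian~\cite{barry}. Surveying and navigation require absolute accuracy, and recent work has begun to assemble the corresponding error budget. L\"onard \textit{et al.}~\cite{lonard} inverted the spin-1 Hamiltonian exactly and emphasized the relative uncertainty of $1.5\times10^{-4}$ in the $g$-factor. Tritt \textit{et al.}~\cite{tritt} solved the hyperfine problem in an axial field. Such formulas relate the field to transition frequencies, which must first be extracted from an inhomogeneously broadened spectrum.

That extraction is biased by the random internal electric fields (RIEFs) of charged dopants~\cite{mittiga,block}. Faller \textit{et al.}~\cite{faller} quantified the effect by simulating optically detected magnetic resonance (ODMR) in a commercial sample. Symmetric fits erred by more than 1~$\mu$T at a bias of a few mT, and by up to about 5~$\mu$T in vector sensing near 1~mT. They proposed the ``ABCDE'' lineshape, which assumes a large axial magnetic field and independent Cauchy-distributed electric field components. It lowers the single-axis error roughly tenfold, to about the $g$-factor uncertainty. Its error still depends on microwave (MW) power, and in vector sensing its advantage is gone by 8~mT. We know of no more accurate correction. Any lineshape that assumes a RIEF distribution inherits the errors of that assumption, and it has been unclear whether a spectrum can distinguish a Zeeman shift from an unknown distribution of Stark shifts at all.

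Here we prove that it can. The Stark effect narrows the magnetic linewidth of each center by exactly the factor by which it increases the splitting. We use this invariant to express the magnetic field through contour integrals of the spectrum, for an arbitrary bounded RIEF distribution and unknown linewidths. It follows that a fit with a free RIEF distribution has no systematic error, for one orientation or for four with overlapping tails. We then give a closed-form vector estimator and calculate its noise and residual bias. All results are analytical, and we have not tested the estimators on simulated or measured spectra.

Several ingredients are known. Lineshapes from random second-order shifts were studied by Stoneham~\cite{stoneham}, and Refs.~\cite{mittiga,block} build NV spectra from single-center lineshapes at fixed electric field. Transverse fields are known to suppress magnetic dephasing~\cite{dolde,jamonneau}. Replacing Cauchy disorder by an imaginary field is due to Lloyd~\cite{lloyd}, and fits with a free field distribution are standard in M\"ossbauer spectroscopy~\cite{hesse}. The closed-form estimator is related to fits that give all orientations one common transverse field~\cite{garsi}, and to the cancellation of second-order quadrupolar shifts by proportioned evolution times in nuclear magnetic resonance~\cite{medek,twofield}.

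\section{Modeling ODMR with an unknown electric field distribution}

\subsection{Transition frequencies}

We use frequency units, $\bm\cB=\gamma_{NV}\mathbf B$ and $\bm\epsilon=d_\perp\mathbf E$. The constants are $\gamma_{NV}=28$~MHz/mT, $\Delta=2870$~MHz, $A_\parallel=-2.16$~MHz, $d_\perp=0.17$~Hz/(V/m) and $d_\parallel=0.0035$~Hz/(V/m)~\cite{faller}, and we put $\kappa=d_\parallel/d_\perp$. Orientation $j$, with axis $\mathbf n_j$, sees an axial field $b_j=\mathbf n_j\cdot\bm\cB>0$ and a transverse field $b_\perp$, which defines its local $x$ axis. With secular hyperfine coupling the Hamiltonian is
\begin{align}
H/h={}&DS_z^2+yS_z+b_\perp S_x\nonumber\\
&+\epsilon_x(S_x^2-S_y^2)+\epsilon_y(S_xS_y+S_yS_x).\label{eq:H}
\end{align}
Here $D=\Delta+\kappa\epsilon_z$, $y=a+\delta$ and $a=b_j+m_IA_\parallel$, with $\langle m_I\rangle=0$. As in Ref.~\cite{faller}, the axial magnetic noise $\delta$ is Cauchy distributed with half width $\beta=1/(2\pi T_2^*)$.

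To second order, $b_\perp$ lowers $|0\rangle$ and raises $(|{+1}\rangle+|{-1}\rangle)/\sqrt2$ by $2q_j$ each, where $q_j=b_\perp^2/2\Delta$~\cite{doherty}. The transition frequencies are then
\begin{equation}
f_\pm=\zeta\pm\sqrt{(a+\delta)^2+X},\label{eq:f}
\end{equation}
with $\zeta=\Delta+3q_j+\kappa\epsilon_z$ and $X=(\epsilon_x+q_j)^2+\epsilon_y^2$. Equation~(\ref{eq:f}) is exact for an axial magnetic field. We return to Eq.~(\ref{eq:H}) in Sec.~\ref{sec:vector}.

\subsection{An exact lineshape}

We count both transitions equally and model MW broadening by a Lorentzian of half width $\Gamma>0$, again following Ref.~\cite{faller}. (An unbroadened spectrum can always be broadened numerically.) For $J$ orientations with contrasts $w_j>0$, the spectrum is
\begin{equation}
P(f)=\sum_{j=1}^Jw_j\Big\langle\frac12\sum_\pm\frac{\Gamma/\pi}{(f-f_\pm)^2+\Gamma^2}\Big\rangle_j .\label{eq:P}
\end{equation}
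The average over $\delta$ can be done exactly (Appendix~\ref{app:line}). It gives $P=-\im G/\pi$, where
\begin{align}
G(z)&=\sum_jw_j\,\langle g(z+i\Gamma-\zeta)\rangle_j,\\
g(\xi)&=\frac{K'(\xi)}{2}\left[\frac1{K-a+i\beta}+\frac1{K+a+i\beta}\right].\label{eq:g}
\end{align}
The function $K=\sqrt{\xi^2-X}$ is cut along $[-\sqrt X,\sqrt X]$ and behaves as $\xi$ at infinity. No expansion in $X/a^2$ is involved.

\subsection{Admissible distributions}

For each orientation we allow any bounded joint distribution of $(\zeta,a,X)$ that is independent of $\delta$, with $X\ge0$, $\langle X\rangle_j>0$ and $\langle a\rangle_j=b_j$. It need not be isotropic, smooth, or shared among orientations. Strain and bounded transverse magnetic noise are included, since they change only $\zeta$ and $X$.

One further condition lets us tell the lines apart. Fix rough estimates $b_j^0>0$ and a tolerance $\eta$ such that the $2J$ intervals $[\pm b_j^0-\eta,\pm b_j^0+\eta]$ are disjoint. Let $f_c=\sum_jw_j\langle\zeta\rangle_j/\sum_jw_j$. We call a model \emph{admissible} if every center of orientation $j$ satisfies
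\begin{equation}
|a-b_j^0|+|\zeta-f_c|\le\eta .\label{eq:adm}
\end{equation}
This condition does not involve $X$. The Stark tail of one line may therefore run underneath all the lines outside it.

\section{Single-axis magnetometry}
\label{sec:single}

For $J=1$ no prior estimate is needed. Taking $b_1^0$ above all values of $a$ reduces Eq.~(\ref{eq:adm}) to $\sup(|\zeta-f_c|-a)<0$. For a zero-mean RIEF without hyperfine structure, this reads $d_\parallel\max|E_z|<\gamma_{NV}B_z$, which allows 800~MV/m at only 100~$\mu$T. For comparison, the closest nitrogen permitted in Ref.~\cite{faller}, at 1.2~nm, produces 175~MV/m. We state the results for general $J$ so that they also apply in Sec.~\ref{sec:vector}.

\subsection{An invariant of the Stark shift}

The spectrum continues analytically into the lower half plane. Each center contributes a branch cut on the line $\im z=-\Gamma$ and two poles below it,
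\begin{equation}
z_\pm=\zeta\pm p-i(\Gamma+v),\quad p-iv=\sqrt{(a-i\beta)^2+X},\label{eq:poles}
\end{equation}
with $p,v>0$. Here $p$ is the Stark-shifted half splitting and $v$ is the magnetic linewidth. Squaring the second relation and taking the imaginary part gives
\begin{equation}
pv=a\beta .\label{eq:inv}
\end{equation}
A transverse electric field thus moves a pole along a hyperbola that depends only on magnetic quantities. Lines that overlap on the real axis lie on different hyperbolas and remain separate in the complex plane.

Let $I[\psi]=\oint\psi(z)P(z)\,dz$ denote a clockwise integral in the lower half plane. We write $I_{\rm all}$ if the contour encloses all singularities, $I_0$ if it encloses only the cuts, and $I_{j\pm}$ if it encloses only the poles $z_\pm$ of orientation $j$.

\medskip
\noindent\textbf{Result 1.} \emph{For every admissible model these contours exist, and}
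\begin{align}
f_c-i(\beta+\Gamma)&=I_{\rm all}[z]/I_{\rm all}[1],\label{eq:r1}\\
\Gamma&=-\im\frac{I_0[z^2]}{2I_0[z]},\label{eq:r2}\\
b_j&=\frac{\im\,(I_{j-}-I_{j+})[(z+i\Gamma)^2]}{4\beta\,I_{j+}[1]}.\label{eq:r3}
\end{align}
\emph{Two admissible models whose spectra agree on any frequency interval have the same $b_j$, $\beta$, $\Gamma$ and $f_c$.}
\medskip

The proof is in Appendix~\ref{app:proof}. The electric field distribution appears nowhere in these formulas.

\subsection{Fitting with a free distribution}

Measured data need not be continued analytically. One can instead fit Eq.~(\ref{eq:P}) by least squares and treat the RIEF distribution as an unknown. For example, an isotropic distribution is a mixture of shells of constant $|\mathbf E|$. At fixed $(\mathbf B,\Delta,\beta,\Gamma,w_j)$ the shell weights enter linearly and follow from nonnegative least squares.

The danger in such a fit is that the free distribution might absorb a change of magnetic field. Result~1 excludes this for exact data, and the next result covers noisy data. Confine $w_j,\beta,\Gamma,\zeta,a$ and $X$ to fixed closed bounded ranges, with $w_j$, $\beta$, $\Gamma$ and $\langle X\rangle_j$ at or above fixed positive values. Let $\|\cdot\|$ be the root-mean-square (rms) value over the fitted frequency interval.

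\medskip
\noindent\textbf{Result 2.} \emph{There are constants $C,\alpha>0$ such that any two admissible models in these ranges satisfy}
\begin{equation}
|b_j-\tilde b_j|\le C\,\|P-\tilde P\|^{\alpha}.\label{eq:holder}
\end{equation}

Suppose that the data deviate from the true spectrum by $\sigma$ in rms, and that the fitted family approximates the true spectrum to within $\sigma'$, for instance because the shells lie on a grid. The best fit is then within $2\sigma+\sigma'$ of the true spectrum. Its error is at most $C(2\sigma+\sigma')^\alpha$, which tends to zero with averaging and grid refinement. The errors of the Voigt and ABCDE fits remain finite in this limit.

\subsection{Microwave broadening and conditioning}

Results~1 and~2 hold for every $\Gamma$, which need not be known. The drift of 1--2~$\mu$T with Rabi frequency found in Ref.~\cite{faller} is therefore absent from the systematic error of this fit.

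For a single line, the price is sensitivity to noise. At $\beta=0$ and without hyperfine structure, the replacement $(b_1^2,X)\to(b_1^2-c,X+c)$ leaves Eq.~(\ref{eq:f}) unchanged. Only the magnetic linewidth breaks this degeneracy, so $C$ must be large for a narrow line. A second line with the same RIEF distribution and a different axial field supplies much stronger information. A vector spectrum contains such lines.

\section{Vector magnetometry}
\label{sec:vector}

\subsection{Reconstruction from one spectrum}

The four axes obey $\sum_j\mathbf n_j\mathbf n_j^T=\frac43\openone$, so
\begin{equation}
\bm\cB=\tfrac34\sum_jb_j\mathbf n_j .\label{eq:vec}
\end{equation}
As usual, the approximate bias direction assigns the lines to the axes. Results~1 and~2 with $J=4$ then give the vector field from the ordinary summed spectrum, with no systematic error.

Consider the $\langle4\,2\,1\rangle$ bias of Ref.~\cite{faller}, with magnitude $B$ in mT, equal contrasts and a zero-mean RIEF. Half the spacing of the numbers $\pm b_j$ is $3.53B$~MHz, and the shifts $3q_j$ deviate from their mean by at most $0.183B^2$~MHz. Take each $b_j^0$ accurate to 10~$\mu$T, which a conventional fit achieves~\cite{faller}. Equation~(\ref{eq:adm}) can then be met throughout 1--8~mT for $|E_z|\le175$~MV/m with hyperfine structure, and for $|E_z|\le750$~MV/m without it. Rare centers in stronger axial fields count toward $\sigma$.

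Terms beyond second order in $b_\perp$ matter for absolute accuracy, but their RIEF-independent part is calculable. Appendix~\ref{app:full} shows that the rest is very small. There we discard the fraction $4\beta/\pi\Delta\approx6\times10^{-5}$ of centers whose axial field exceeds half the nominal zero-field splitting (for $T_2^*=1.24~\mu$s).

\medskip
\noindent\textbf{Result 3.} \emph{Let $f_\pm$ be the exact transition frequencies of Eq.~(\ref{eq:H}), with $\bm\epsilon$ of zero mean and independent of $m_I$ and $\delta$. Suppose that Eq.~(\ref{eq:adm}) holds with a margin equal to a fixed fraction of $\cB=|\bm\cB|$. If $\cB$, $\max|\bm\epsilon|$, $\beta$ and the offset of $\Delta$ from its nominal value are sufficiently small compared with $\Delta$, the spectrum determines $\mathbf B$ with relative error}
\begin{equation}
O\!\left(\cB^2\langle|\bm\epsilon|^2\rangle/\Delta^4\right).\label{eq:full}
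\end{equation}

For an rms electric field of 30~MV/m, this parameter is $2\times10^{-9}$ at 2.5~mT and $2\times10^{-8}$ at 8~mT. We have not evaluated its numerical prefactor.

\subsection{A closed-form estimator}

We now use the fact that the orientations share one RIEF distribution. We omit hyperfine structure and suppose that the spectrum $P_j$ of each orientation is available separately, for example through polarization or Rabi-frequency labeling~\cite{munzhuber,childress}. For an unbroadened spectrum with center $c_j=\Delta+3q_j$, define the chirp transform
\begin{equation}
Z_j(s)=\int P_j(f)\,e^{is(f-c_j)^2}df,\qquad s>0.\label{eq:Z}
\end{equation}
Known MW broadening can be undone by giving $s$ a positive imaginary part. The Fourier transform of the chirp then has Gaussian decay and can be divided by that of the Lorentzian.

First set $\kappa=q_j=0$, as the ABCDE model does. Then $(f_\pm-c_j)^2=y^2+\epsilon_\perp^2$ is a sum of independent terms, and
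\begin{equation}
Z_j=w_j\,\langle e^{isy^2}\rangle_j\,\phi(s),\qquad\phi(s)=\langle e^{is\epsilon_\perp^2}\rangle .\label{eq:factor}
\end{equation}
This is exact for any electric and magnetic noise distributions, and the whole RIEF dependence is in the common factor $\phi$. Near a line, the chirp samples the Ramsey signal at time $t_j=sb_j/\pi$. The Stark shifts scale as $1/b_j$, so at these times all orientations have acquired the same Stark phase.

Choose $s$ so that $Z_j\ne0$, and put
\begin{equation}
U_j=s^{-1}\arg\frac{Z_j}{\langle e^{is(y^2-b_j^2)}\rangle_j}-q_j^2 ,\label{eq:U}
\end{equation}
where the last term allows for $q_j\neq0$ below. The denominator does not involve the RIEFs, and its phase is small for narrow symmetric noise. This phase, $q_j$ and the branch of the argument are taken from a preliminary field estimate and updated self-consistently. Equation~(\ref{eq:factor}) gives $U_j=b_j^2+s^{-1}\arg\phi$, so the differences of the $U_j$ are free of RIEFs.

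Order the axes, up to sign, as $[111]$, $[11\bar1]$, $[1\bar11]$, $[1\bar1\bar1]$. The crystal components of $\bm\cB$ then satisfy
\begin{align}
\cB_x\cB_y&=Q_{xy}\equiv\tfrac38(U_1+U_2-U_3-U_4),\nonumber\\
\cB_x\cB_z&=Q_{xz}\equiv\tfrac38(U_1-U_2+U_3-U_4),\label{eq:Q}\\
\cB_y\cB_z&=Q_{yz}\equiv\tfrac38(U_1-U_2-U_3+U_4).\nonumber
\end{align}
If no component vanishes, the field follows from
\begin{equation}
\cB_x^2=Q_{xy}Q_{xz}/Q_{yz}\label{eq:closed}
\end{equation}
and its permutations.

This estimator is well conditioned. Suppose that the four phases carry equal independent errors. Compared with uncorrected Ramsey magnetometry at the longest time $t_1$, the rms vector error grows by the factor $b_1\cB^2/(2|\cB_x\cB_y\cB_z|)$ (Appendix~\ref{app:closed}). Along $\langle4\,2\,1\rangle$ this factor is 5.3.

Nonzero $\kappa$ and $q_j$ leave a small bias. For isotropic RIEFs and narrow magnetic noise, to first order in $\kappa^2$ and $q_j^2$,
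\begin{equation}
\frac{\delta\cB_x}{\cB_x}=\frac{\kappa^2}{2}\re\Big(1-\frac1\phi\Big)-\frac{\cB_x^2}{3\Delta^2}\re\frac{s\phi'}{\phi},\label{eq:resid}
\end{equation}
and likewise for $y$ and $z$. Both prefactors are of order $10^{-4}$ at a few mT, and both real parts vanish as $s\to0$.

As an illustration, treat all 11.2~ppm of dopants in the sample of Ref.~\cite{faller} as independent charges, and take $t_1=0.32~\mu$s. To leading order in $s$, Eq.~(\ref{eq:resid}) gives vector errors of about 40, 30 and 70~nT at 1, 2.5 and 5~mT. These are estimates rather than bounds. They lie below the $g$-factor uncertainty and one to two orders of magnitude below the $\mu$T-scale vector errors of Ref.~\cite{faller}.

\section{Conclusion}

Within the model of Eq.~(\ref{eq:P}), RIEFs place no floor on the accuracy of NV magnetometry. One spectrum determines the magnetic field for every admissible distribution, so the tenfold reduction achieved by the ABCDE lineshape can be replaced by complete removal of the bias. This holds for single-axis and vector sensing and for any MW broadening. When the orientations can be separated, a closed formula removes most of the bias at a modest cost in noise.

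The results have limits. Results~1--3 assume Cauchy axial noise, a common Lorentzian MW width, equal weights for the two transitions and secular hyperfine coupling. The accuracy tests of Ref.~\cite{faller} are compatible with these assumptions, but they also include transverse Cauchy noise, which Results~1 and~2 cover only after truncation and Result~3 omits. We have not evaluated $C$ and $\alpha$, so the averaging time needed by the free-distribution fit is not yet known. Determining it, and including nonsecular hyperfine terms, are the natural next steps.

\appendix

\section{The lineshape and its singularities}
\label{app:line}

The Lorentzian in Eq.~(\ref{eq:P}) equals $-\pi^{-1}\im(f+i\Gamma-f_\pm)^{-1}$. With $\xi=z+i\Gamma-\zeta$ and $K'=\xi/K$,
\begin{equation}
\frac12\sum_\pm\frac1{\xi\mp\sqrt{y^2+X}}=\frac{K'}2\left[\frac1{K-y}+\frac1{K+y}\right].\label{eq:pf}
\end{equation}
The map $\xi\mapsto K$ takes the cut plane one-to-one onto the plane cut along $[-i\sqrt X,i\sqrt X]$, and it preserves each open quadrant. For $\im\xi>0$ we thus have $\im K>0$, and closing the contour in $y$ gives $\langle(K\mp y)^{-1}\rangle_\delta=(K\mp a+i\beta)^{-1}$. This proves Eq.~(\ref{eq:g}).

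Admissibility implies $a\ge b_j^0-\eta>0$. Off the cut, $g$ therefore has exactly two poles, at $K=\pm a-i\beta$, and each has residue $1/2$. They lie at $\xi=\pm p-iv$, where
\begin{equation}
pv=a\beta,\qquad p^2-v^2=a^2-\beta^2+X .\label{eq:pv}
\end{equation}
Since $a^2\beta^2/v^2-v^2$ decreases with $v$, we have $v\le\beta$, with equality only for $X=0$. Hence $p^2\le a^2+X$ and $v\ge a\beta/\sqrt{a^2+X}$. For bounded distributions, all poles thus have $v\ge v_0$ for some $v_0>0$. The cuts of all centers lie in one bounded segment of the line $\im z=-\Gamma$, separated from every pole.

Below this line, use the coordinates
\begin{equation}
v=-\im z-\Gamma,\qquad L=(\re z-f_c)\,v/\beta .
\end{equation}
A pole has $L=\pm a+(\zeta-f_c)v/\beta$. By Eq.~(\ref{eq:adm}) and $v\le\beta$, it lies in the rectangle
\begin{equation}
R_{j\pm}:\quad|L\mp b_j^0|\le\eta,\quad v_0\le v\le\beta .
\end{equation}
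These rectangles are disjoint. On compact sets that avoid them and the segment, $g$ is uniformly bounded, so its average $G$ is analytic there.

Finally, the continuation of the spectrum is
\begin{equation}
P(z)=\frac{i}{2\pi}\big[G(z)-\overline{G(\bar z)}\big],
\end{equation}
whose second term is analytic for $\im z<\Gamma$. Thus $I[\psi]$ equals the counterclockwise integral $(2\pi i)^{-1}\oint\psi G\,dz$, and it can be evaluated center by center.

\section{Uniqueness and stability}
\label{app:proof}

\subsection{Proof of Result 1}

Appendix~\ref{app:line} shows that the contours exist. At large $\xi$,
\begin{equation}
g=\frac1\xi-\frac{i\beta}{\xi^2}+\frac{a^2-\beta^2+X}{\xi^3}+O(\xi^{-4}).
\end{equation}
A contour around all singularities of one center therefore assigns to $(1,\xi,\xi^2)$ the values $(1,-i\beta,a^2-\beta^2+X)$. Substituting $z=\xi+\zeta-i\Gamma$ and averaging gives Eq.~(\ref{eq:r1}).

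By Eq.~(\ref{eq:pv}), the two poles contribute $(1,-iv,a^2-\beta^2+X)$. The cut contributes the difference, $(0,-i(\beta-v),0)$. Hence
\begin{align}
I_0[z]&=-i\sum_jw_j\langle\beta-v\rangle_j,\label{eq:I0}\\
I_0[z^2]&=-2i\sum_jw_j\langle(\beta-v)(\zeta-i\Gamma)\rangle_j .
\end{align}
The first integral is nonzero because $\langle X\rangle_j>0$, and the ratio gives Eq.~(\ref{eq:r2}).

For the poles in $R_{j\pm}$ we have $I_{j\pm}[1]=w_j/2$ and
\begin{align}
\im I_{j\pm}[(z+i\Gamma)^2]&=-w_j\langle(\zeta\pm p)v\rangle_j\nonumber\\
&=-w_j\langle\zeta v\rangle_j\mp w_j\beta b_j ,
\end{align}
by Eq.~(\ref{eq:inv}). Subtracting the two cases gives Eq.~(\ref{eq:r3}).

The contours depend on the model, so uniqueness needs a further step. Let $P=\tilde P$ on an interval. Their continuations agree on every connected open set that contains the interval and avoids the singularities of both. Suppose that $\Gamma<\tilde\Gamma$. A sufficiently thin contour around the cuts of $P$ lies in such a set and encloses no singularity of $\tilde P$. Then $I_0[z]=0$, contradicting Eq.~(\ref{eq:I0}). By symmetry, $\Gamma=\tilde\Gamma$.

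Next, take a large contour around the singularities of both models. Equation~(\ref{eq:r1}) gives $\beta=\tilde\beta$ and $f_c=\tilde f_c$. The two models now share the coordinates $(L,v)$, and with the smaller of their values of $v_0$ they share the rectangles. Equation~(\ref{eq:r3}) on common contours gives $b_j=\tilde b_j$.

\subsection{Proof of Result 2}

Probability distributions on a compact set form a compact space under weak convergence. The constraints defining our family are closed, so the family is compact. The spectrum and the parameters $(b_j,\beta,\Gamma,f_c)$ are continuous on it. By Result~1, the parameters of two models therefore approach each other uniformly as $\|P-\tilde P\|\to0$. Otherwise a convergent subsequence of pairs would give two models with one spectrum and different parameters.

The length of the segment and the bound $v_0$ can be chosen uniformly over the family. The segment and rectangles then depend only on $(\beta,\Gamma,f_c)$, and they do so continuously. Cover the range of this triple by finitely many small open sets. On each we can fix one system of contours, together with a bounded connected open set $\Omega$ that contains them and the fitted interval, such that all the corresponding spectra are analytic and uniformly bounded on $\Omega$. If $\|P-\tilde P\|$ is small enough, both models belong to one member of the cover.

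Put $F=P-\tilde P$. Its derivative is uniformly bounded on the fitted interval, so $|F|\le C_1\|F\|^{2/3}$ there. We now apply the two-constants theorem~\cite{ransford}. It states that an analytic function bounded by $M$ on $\Omega$, and by $m\le M$ on a segment in $\Omega$, is bounded by $m^\theta M^{1-\theta}$ on any compact subset, where $\theta>0$ depends only on these sets. The contour integrals of the two models thus differ by at most $C_2\|F\|^{2\theta/3}$.

By compactness, the denominators in Eqs.~(\ref{eq:r1})--(\ref{eq:r3}) are bounded away from zero, so $b_j$ is a Lipschitz function of the integrals. This proves Eq.~(\ref{eq:holder}) for small $\|F\|$, with $\alpha$ the least value of $2\theta/3$ over the cover. Since $b_j$ is bounded, increasing $C$ covers all other pairs.

\section{The full spin-1 Hamiltonian}
\label{app:full}

We set the nominal zero-field splitting to 1 and let $\varrho\ll1$ bound $\cB$, $|\bm\epsilon|$, $\beta$ and $|\Delta-1|$. Equation~(\ref{eq:adm}) implies $a>0$, and hence $a=O(\cB)$. After centers with $|y|>1/2$ are discarded, the unbroadened spectrum has compact support. The width $\Gamma$ then follows from the limit $f^2P(f)\to\pi^{-1}\Gamma\int P\,df$, and $G$ is the Cauchy transform of $P$.

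Put $Y=y^2$, call the lowest eigenvalue $-\ell$, and write $f_\pm=\bar f\pm\omega$. The characteristic polynomial of Eq.~(\ref{eq:H}) and the traces of $H$ and $H^2$ give
\begin{gather}
\ell\,[(D+\ell)^2-Y-\epsilon_\perp^2]=b_\perp^2(D+\ell-\epsilon_x),\\
\bar f=D+\tfrac32\ell,\qquad
\omega^2=Y+\epsilon_\perp^2+b_\perp^2-D\ell-\tfrac34\ell^2 .\label{eq:exact}
\end{gather}
By the implicit function theorem, $\ell/b_\perp^2$ is bounded and analytic in all its arguments for complex $|Y|<1/2$. It is real for real arguments.

\emph{Lineshape.} Let $\xi=z+i\Gamma-1$ with $|\xi|<1/4$, and define
\[
\Pi=(\xi+1-\bar f)^2-\omega^2=\xi^2-Y+O(\varrho).
\]
By Rouch\'e's theorem, $\Pi$ has a single zero $Y_0(\xi)=\xi^2+O(\varrho)$ in $|Y|<1/3$. Therefore
\begin{equation}
\frac12\sum_\pm\frac1{\xi+1-f_\pm}=\frac{\partial_\xi\Pi}{2\Pi}=\frac{Y_0'}{2(Y_0-Y)}+\text{analytic}.
\end{equation}
Extending the average of the first term to $|y|>1/2$ adds only an analytic function of $\xi$. Moreover, $Y_0$ is never real and nonnegative for nonreal $\xi$, because real fields give real frequencies. The branch $K=\sqrt{Y_0}\approx\xi$ thus has $\im K$ of the same sign as $\im\xi$. Equation~(\ref{eq:g}) holds with this $K$, up to an analytic term that drops out of every contour integral. The cut joins the two real zeros of $Y_0$.

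\emph{Poles.} Write $\omega^2=\omega^2|_{Y=0}+[y\mu(Y)]^2$, where $\mu=1+O(\varrho^2)$ is analytic and real for real $Y$. At $y=a-i\beta$, the real and imaginary parts of $y\mu$ each differ from those of $y$ by a relative amount $O(\varrho^2)$. Equation~(\ref{eq:pv}) applies to these modified values. Also $\im\bar f=O(\varrho^2a\beta)$, which is smaller than $|\im\omega|$ by a factor $O(\varrho^3)$, and $\re\bar f=\zeta+O(\varrho\cB^2)$. The poles, in the variable $z+i\Gamma$, are thus $f_+$ and the complex conjugate of $f_-$, evaluated at $y=a-i\beta$. Their coordinate $L$ obeys the bounds of Appendix~\ref{app:line} up to $O(\varrho^2\cB)$. The assumed margin keeps the groups of poles separate.

\emph{Moments.} In place of $I_{\rm all}$, integrate $G$ around the circle $|\xi|=1/5$. For one center, the zeroth moment is 1. The first moment is analytic in all parameters, equals $D-1-i\beta$ at $b_\perp=0$, and is conjugated by $\beta\to-\beta$. The numerator of Eq.~(\ref{eq:r3}) is $-w_j\im\langle\bar f^2+\omega^2\rangle_j$ at $Y=(a-i\beta)^2$. By Eq.~(\ref{eq:exact}), $\bar f^2+\omega^2$ equals $D^2+\epsilon_\perp^2+Y$ plus $b_\perp^2$ times a real analytic function. Equations~(\ref{eq:r1}) and~(\ref{eq:r3}) therefore return
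\begin{align}
\hat f_c&=\Delta+\langle b_\perp^2F_1\rangle,\qquad
\hat\beta=\beta\,[1+\langle b_\perp^2F_2\rangle],\nonumber\\
\hat\beta\,\hat b_j&=\beta\,\langle a(1+b_\perp^2F_3)\rangle_j .\label{eq:out}
\end{align}
The $F_k$ are bounded analytic functions of the parameters, and averages without a subscript include the measured weights $w_j$. In particular, $\hat f_c$ and $\hat\beta$ are accurate enough to place the contours.

Since $\bm\epsilon$ has zero mean, setting $\bm\epsilon=0$ in the $F_k$ changes their averages by $O(\langle|\bm\epsilon|^2\rangle)$. At $\bm\epsilon=0$, Eqs.~(\ref{eq:out}) and~(\ref{eq:vec}) define a known map $(\Delta,\beta,\bm\cB)\mapsto(\hat f_c,\hat\beta,\hat{\bm\cB})$. Its Jacobian is the identity plus $O(\varrho)$, so it can be inverted. The RIEFs change $\hat{\bm\cB}$ by $O(\cB^3\langle|\bm\epsilon|^2\rangle)$ and the other outputs by $O(\cB^2\langle|\bm\epsilon|^2\rangle)$. The derivatives of $\hat{\bm\cB}$ with respect to $\Delta$ and $\beta$ are $O(\cB^3)$. Inversion thus leaves an error $O(\cB^3\langle|\bm\epsilon|^2\rangle)$ in $\bm\cB$, which is Eq.~(\ref{eq:full}).

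\section{Errors of the closed-form estimator}
\label{app:closed}

\subsection{Noise}

For $\mathbf n_j=(1,\tau,\tau')/\sqrt3$ with $\tau,\tau'=\pm1$, put $T_j=\tau\cB_x\cB_y+\tau'\cB_x\cB_z+\tau\tau'\cB_y\cB_z$. Then
\begin{equation}
b_j^2=\frac{\cB^2+2T_j}{3},\qquad q_j=\frac{\cB^2-T_j}{3\Delta}.\label{eq:T}
\end{equation}
The first relation gives Eq.~(\ref{eq:Q}). Independent phase errors $\sigma_\varphi$ produce uncorrelated errors $3\sigma_\varphi/4s$ in the three $Q$'s. Linearizing Eq.~(\ref{eq:closed}),
\begin{equation}
\frac{\delta\cB_x}{\cB_x}=\frac12\left(\frac{\delta Q_{xy}}{Q_{xy}}+\frac{\delta Q_{xz}}{Q_{xz}}-\frac{\delta Q_{yz}}{Q_{yz}}\right),\label{eq:lin}
\end{equation}
so the rms vector error is $3\sigma_\varphi\cB^2/(8s|\cB_x\cB_y\cB_z|)$. Uncorrected Ramsey measurements at $t_1$ have an error $\sigma_\varphi/2sb_1$ in each $b_j$, and hence a vector error $3\sigma_\varphi/4sb_1$ by Eq.~(\ref{eq:vec}). The ratio is the factor quoted in the text.

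\subsection{Residual bias}

Averaging over the two transitions of Eq.~(\ref{eq:f}) gives
\begin{equation}
Z_j=w_j\big\langle e^{is(y^2+X+\kappa^2\epsilon_z^2)}\cos\big(2s\kappa\epsilon_z\sqrt{y^2+X}\big)\big\rangle_j .
\end{equation}
We expand to first order in $q_j^2$ and $\kappa^2$, and set $y^2=b_j^2$ in the correction. Terms independent of $j$ cancel in Eq.~(\ref{eq:Q}). Apart from these and the factor $e^{isq_j^2}$, the function $\phi$ in Eq.~(\ref{eq:factor}) becomes
\begin{equation}
\phi-s^2\big\langle(q_j^2\epsilon_\perp^2+2\kappa^2b_j^2\epsilon_z^2)\,e^{is\epsilon_\perp^2}\big\rangle .
\end{equation}
Here $\langle\epsilon_\perp^2e^{is\epsilon_\perp^2}\rangle=-i\phi'$. On a shell $|\bm\epsilon|=r$, the component $\epsilon_z$ is uniform on $[-r,r]$ and $\epsilon_\perp^2=r^2-\epsilon_z^2$. One integration by parts then gives $\langle\epsilon_z^2e^{is\epsilon_\perp^2}\rangle=(\phi-1)/2is$ for every isotropic distribution. Hence
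\begin{equation}
\delta U_j=q_j^2\re(s\phi'/\phi)+\kappa^2b_j^2\re(1-1/\phi).
\end{equation}
Equation~(\ref{eq:T}) gives
\[
\frac38\sum_j\tau q_j^2=-\frac{\cB_x\cB_y(\cB_x^2+\cB_y^2)}{3\Delta^2},
\]
and similarly for the other two sums. Substitution into Eq.~(\ref{eq:lin}) yields Eq.~(\ref{eq:resid}).

Independent charges of density $n$ produce the Holtsmark distribution, whose characteristic function is $\chi(k)=\exp[-(\epsilon_Hk)^{3/2}]$ with $\epsilon_H=2.603\,d_\perp e\,n^{2/3}/(4\pi\varepsilon_0\varepsilon_r)$~\cite{chandra}. For 11.2~ppm and $\varepsilon_r=5.7$, this gives $\epsilon_H=1.76$~MHz. A two-dimensional Gaussian integral shows that $\langle e^{-\lambda\epsilon_\perp^2}\rangle=\int_0^\infty e^{-u}\chi(2\sqrt{\lambda u})\,du$. Continuing to $\lambda=-is$, we find $\phi\approx1-0.919\,(-4is\epsilon_H^2)^{3/4}$ at small $s$, so
\begin{equation}
\frac{\delta\cB_x}{\cB_x}\approx0.352\,(4s\epsilon_H^2)^{3/4}\left(\frac{\cB_x^2}{4\Delta^2}-\frac{\kappa^2}{2}\right).
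\end{equation}
With $sb_1=1$~MHz$^{-1}$, the factor before the final parentheses is 0.21, 0.105 and 0.063 at 1, 2.5 and 5~mT. Adding the three components in quadrature gives 41, 33 and 68~nT.

\end{document}
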